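\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,enumerate,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sK}{\mathsf{K}}

\title{Second class particles in asep, polar points\\ and the interface portrait}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\begin{abstract}
We find the joint KPZ scaling limit of tagged particles in the multi-class asymmetric simple exclusion process, for every asymmetry, every density and any number of classes. The particles follow competition interfaces of a single directed landscape, with no condition on their starting points. A polar point has two interfaces. We show that a particle picks one of them independently of the landscape, and we determine the joint law of these choices. We also prove that the union of the trajectories of many 2nd class particles converges to the interface portrait. This extends the limit theorem of Rahman and Vir\'ag for one 2nd class particle in tasep and answers three of their questions.
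\end{abstract}

\section{Introduction}

Add one car to a long line of traffic. Run with the same randomness, the traffic with the car and the traffic without it differ at exactly one site ever after. This site is the 2nd class particle. Where does it go? And if many cars are added, what picture do their paths draw?

Rahman and Vir\'ag \cite[Theorems 1.4 and 6.1]{RV} answered the first question for tasep at density $1/2$: under KPZ scaling the particle follows a competition interface of the directed landscape. They use the map of Ferrari and Pimentel \cite{FP} from the particle to an interface in last passage percolation, which treats one particle and needs all jumps to go in one direction. They also assume that the limiting interface is finite and uniquely defined. They ask for the limit of several particles, and whether the limit persists for asep. We answer both questions and remove the assumption.

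Here is the model. Fix $q\in[0,1)$. A {\bf colouring} $c:\Z\to\R$ places a particle of colour $c(x)$ at every site $x$. The particles at $x$ and $x+1$ swap at rate $1$ if $c(x)>c(x+1)$, at rate $q$ if $c(x)<c(x+1)$, and never if their colours agree. With colours $0,\frac12,1$ we get holes, 2nd class particles and 1st class particles. Tasep is the case $q=0$.

Fix a density $\rho\in(0,1)$ and put
$$\chi=\rho(1-\rho),\qquad v=1-2\rho,\qquad a_n=2\chi^{2/3}n^{1/3},\qquad b_n=2\chi^{1/3}n^{2/3}.$$
The {\bf lattice point} of $(x,t)$ is the site $X=\lfloor vnt+b_nx\rfloor$ at time $T=nt/(1-q)$. A {\bf height function} is a map $f:\Z\to\R$ with increments $\pm1$. It encodes the configuration in which $x$ is occupied when $f(x)-f(x-1)=1$, and it evolves under asep to $f_T$. We re-scale a height function $f^n$ and a trajectory $X^n$ by
\begin{equation}\label{eq:scale}
\ff^n(x,t)=\frac{f^n_T(X)+vX+2\chi nt}{a_n},\qquad \bX^n(t)=\frac{X^n(T)-vnt}{b_n}.
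\end{equation}
For $q=0$ and $\rho=1/2$, replacing $n$ by $2n$ gives the scaling of \cite{RV}.

An {\bf initial condition} is an upper semicontinuous $h:\R\to\R\cup\{-\infty\}$ with $h\not\equiv-\infty$ and $h(x)\le C(1+|x|)$. We say that $f^n$ {\bf converges} to $h$ if $\ff^n(x,0)\le C(1+|x|)$ uniformly in $n$ and the hypographs converge. The latter means that $\limsup\ff^n(x_n,0)\le h(x)$ whenever $x_n\to x$, and that $\ff^n(x_n,0)\to h(x)$ for some $x_n\to x$.

The rest of the Introduction treats tagged particles, polar points and the portrait in turn.

\subsection{Tagged particles and competition interfaces}

Let $\La$ be the directed landscape \cite{DOV} and $\Hp=\R\times(0,\infty)$. Given $h$, the {\bf roots} of $(x,t)\in\Hp$ are the maximizers of $y\mapsto h(y)+\La(y,0;x,t)$. The left and right {\bf competition interfaces} from $p$ are
$$I^-_p(t;h)=\inf\{x:(x,t)\text{ has a root}\ge p\},\qquad I^+_p(t;h)=\sup\{x:(x,t)\text{ has a root}\le p\}.$$
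They take values in $[-\infty,\infty]$, and $I^-_p\le I^+_p$. They are finite if $h$ is finite somewhere on each side of $p$ \cite[Proposition 4.4]{RV}. Throughout, $B$ is a two-sided Brownian motion of diffusivity $\sqrt2$. The point $p$ is {\bf polar} for $h$ if $h(p)$ is finite and
$$\pi_{h,p}(r)=\pr\big(p\text{ maximizes }h+B\text{ on }[p-r,p+r]\big)>0\quad\text{for some }r>0.$$
For example, $0$ is polar for $h(x)=-|x|^{1/3}$, and so is the tip of a narrow wedge.

Tag the particle at site $z$, of colour $a$. Its {\bf environment} is the configuration in which $y$ is occupied if $c(y)>a$, or if $c(y)=a$ and $y>z$. A sequence of tagged particles has {\bf limit data} $(h,p)$ if $\bX^n(0)\to p$ and some height functions of the environments converge to $h$.

\begin{thm}[Scaling limit of tagged particles]\label{thm:main}
Let $c^n$ be colourings with $m$ tagged particles, having limit data $(h_i,p_i)$ for $1\le i\le m$. Every subsequence has a further subsequence along which
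$$\big(\bX^n_1,\dots,\bX^n_m\big)\to\big(I^{\sigma_1}_{p_1}(\cdot\,;h_1),\dots,I^{\sigma_m}_{p_m}(\cdot\,;h_m)\big)$$
in law, as $[-\infty,\infty]$-valued functions, uniformly on compact subsets of $(0,\infty)$. All the interfaces come from the same landscape $\La$, and the random vector of signs $\sigma\in\{-,+\}^m$ is independent of $\La$.

Almost surely, $I^-_{p_i}=I^+_{p_i}$ if $p_i$ is not polar for $h_i$, and $I^-_{p_i}\ne I^+_{p_i}$ if it is. In particular, the whole sequence converges when no $p_i$ is polar.
\end{thm}

There is no restriction on the number of classes or on how many particles share a class, and different particles may see different $h_i$. Random initial data are handled by conditioning, as in \cite[\S6]{RV}. For instance, a 2nd class particle in stationary asep has limit data $(B,0)$. By \cite[Lemma 4.20]{RV}, its trajectory converges in law to the infinite geodesic of $\La$ from the origin in direction zero.

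For stationary asep, Bal\'azs and Sepp\"al\"ainen \cite{BS} found the order $t^{2/3}$ of the particle's fluctuations, and Landon and Sosoe \cite{LS} proved tail bounds. Bufetov and Dordzhiev \cite{BD} recently gave an exact formula for the law of one 2nd class particle at one time, and they announce limit laws derived from it in the present regime. Aggarwal, Corwin and Hegde \cite{ACH1,ACH2} proved that coupled height functions of asep converge to the landscape. Their theorem is our main input. It does not by itself locate a single particle, which changes the height by only $2$.

\subsection{The choice at a polar point}

The limit data do not determine the signs. Their law is given by a version of the priority queue with rejected services of Martin \cite{Mar}.

Read a finite interval of a colouring from left to right, starting with an empty {\bf queue}. At each site the particle joins the queue. Then, with probability $1-\rho$, there is a service. The newcomer is marked, and every other particle in the queue is marked independently with probability $1-q$. Of the particles with the lowest marked colour, the one that has waited longest departs, and the marks are erased. A particle gets the sign $-$ if it departs and $+$ if it is still in the queue at the end.

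Run independent queues on the intervals $[b_n(p-r),b_n(p+r)]$ of $c^n$, where $p$ ranges over the distinct values of the $p_i$ and $r$ is small enough for these intervals to be disjoint. Let $\sigma^{n,r}_i$ be the sign of the $i$th tagged particle, and let $P=\{i:p_i\text{ is polar for }h_i\}$.

\begin{thm}[Law of the signs]\label{thm:signs}
Along any subsequence as in Theorem \ref{thm:main},
$$\limsup_n\; d_{\rm TV}\big((\sigma^{n,r}_i)_{i\in P},(\sigma_i)_{i\in P}\big)\le\sum_{i\in P}\big(1-\pi_{h_i,p_i}(r)\big),$$
and the right side tends to $0$ as $r\to0$. So the trajectories converge along the whole sequence if and only if the laws of $(\sigma_i^{n,r})_{i\in P}$ have a single limit point as $n\to\infty$ and then $r\to0$.
\end{thm}

As an example, let $h$ consist of narrow wedges at $-1,0,1$. Suppose that near the middle wedge the colouring reads $\cdots1\,1\,\frac12\,1^d\,0\,0\cdots$. The 2nd class particle then follows $I_0^+$ with probability $\rho\,(\rho+q(1-\rho))^d$, and $I_0^-$ otherwise. Moving it by one site changes its scaling limit.

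For one 2nd class particle, the queue is closely related to the $q$-soft maximum of \cite{BD}. That paper uses it to find the law of the particle's speed in a rarefaction fan, extending work of Cator and Pimentel \cite{CP} and of Borodin and Bufetov \cite{BB}. We need an identity for arbitrarily many colours, which is Lemma \ref{lem:harm}.

\subsection{All 2nd class particles at once}

The {\bf interface portrait} $\mathcal I(h)$ is the set of points of $\Hp$ with more than one root. It is the forest formed by all the competition interfaces of $h$ \cite[\S5]{RV}. Let the colours lie in $[0,1]$, and call a particle {\bf intermediate} if its colour lies in $(0,1)$.

\begin{thm}[Convergence to the portrait]\label{thm:portrait}
Suppose that height functions of the particles of colour $1$ converge to $h$. Suppose that, for some $\varepsilon_n\to0$ and all $R\ge0$, at most $\varepsilon_n(1+R)a_n$ intermediate particles start in $[-Rb_n,Rb_n]$. Suppose also that every open interval contains the re-scaled starting point of an intermediate particle for all large $n$. Then the closure of the union of the re-scaled trajectories of all intermediate particles converges in law to $\mathcal I(h)$, in the Fell topology on closed subsets of $\Hp$.
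\end{thm}

Thus with high probability not one of the particles strays from the portrait. A window of $n^{2/3}$ sites may hold any $o(n^{1/3})$ of them. Order $n^{1/3}$ of them would be visible in the limiting height function.

\section{Notes from the landscape and the lattice}

\subsection{The directed landscape}

Write $\La(\varphi,s;u)=\sup_y\{\varphi(y)+\La(y,s;u)\}$. For an initial condition $h$ put $h_0=h$ and $h_s=\La(h,0;\cdot,s)$, which is again an initial condition. We use the following facts.

\begin{enumerate}[(L1)]
\item $\La$ is continuous, obeys the metric composition law, has independent increments in time, and has scaling, shear and time reversal symmetries. For $(x,t)$ in a compact subset of $\Hp$, $\La(y,0;x,t)=-(x-y)^2/t+O(1+|y|^{1/2})$ with a random constant. For $x<x'$, the difference $\La(y,0;x',t)-\La(y,0;x,t)$ is non-decreasing in $y$. See \cite{DOV,DV} and \cite[\S2]{RV}.
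\item For a given $h$ the following hold almost surely. Roots exist. If $x<x'$, every root of $(x,t)$ is at most every root of $(x',t)$. The portrait is closed, and the root is locally constant on its complement. See \cite[Lemmas 3.2, 3.8, 5.3 and Propositions 5.4, 5.5]{RV}.
\item On compact intervals, the increments of $\La(\cdot,0;x,t)$, and those of $h_s$ for $s>0$, are absolutely continuous with respect to those of $B$ \cite{CH,SV}. On a compact interval where $h\not\equiv-\infty$, the function $h+B$ almost surely has a unique maximizer \cite[proof of Lemma 3.6]{RV}.
\item If $B$ is independent of $\La$, then $y\mapsto\sup_x\{\La(y,0;x,1)+B(x)\}$ has the same increments in law as $B$ \cite[Corollary 3.22 and Theorem 3.23]{RV}.
\item For a given $p$, almost surely any two geodesics starting at $(p,0)$ agree on an initial time interval.
\end{enumerate}

Here is why (L5) holds. Fix $x_1<x_2$ and $t>0$. By \cite{BGH} and time reversal, the set of $p$ from which there are geodesics to $(x_1,t)$ and $(x_2,t)$ that meet only at time $0$ has Hausdorff dimension $1/2$. By shear invariance it almost surely misses a given $p$. The geodesics from this $p$ to $(x_1,t)$ and $(x_2,t)$ are almost surely unique, so they share an initial segment. Any two geodesics from $(p,0)$ are trapped, up to time $t$, between such a pair with $x_1,x_2,t$ rational.

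\subsection{Polar points}

Call $\{(x,t):I^-_p(t)<x<I^+_p(t)\}$ the {\bf bubble} of $p$. By (L2), $p$ is the only root of each point of the bubble.

\begin{lem}\label{lem:polar}
If $p$ is not polar for $h$, then $I_p^-=I_p^+$ almost surely. If $p$ is polar, then $\pi_{h,p}(r)\to1$ as $r\to0$, and $\pr(I^-_p(t)<p<I^+_p(t))\to1$ as $t\to0$.
\end{lem}

\begin{proof}
Suppose that the bubble contains $(x,t)$ and $(x',t)$ with $x<x'$. Geodesics from $(p,0)$ to these points are apart just before time $t$, so some rational point lies strictly between them. By (L2) its root is $p$. If $p$ is not polar, this has probability zero by (L3).

Now let $p$ be polar, and assume $p=0$ and $h(0)=0$. Blumenthal's 0--1 law gives $\pi_{h,0}(r)\to1$. This forces $h\le0$ near $0$, so $h(y)\le C|y|$ everywhere. Hence $h^{(t)}(y)=t^{-1/3}h(t^{2/3}y)\le|y|$ for small $t$. By scaling, it is enough to show that $0$ is a root of both $(\pm1,1)$ for $h^{(t)}$ with probability tending to one.

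By (L1), these roots lie in $[-K,K]$ with probability close to one when $K$ is large, uniformly in small $t$. The probability that $0$ maximizes $h^{(t)}+B$ on $[-K,K]$ is $\pi_{h,0}(Kt^{2/3})$, which tends to one. By (L3) the probability also tends to one with $\La(\cdot,0;\pm1,1)$ in place of $B$.
\end{proof}

The next lemma answers a question from \cite[\S4]{RV}.

\begin{lem}\label{lem:nopolar}
Almost surely $B$ has no polar points. The same is true of $h_s$ for each $s>0$.
\end{lem}

\begin{proof}
Let $B',B''$ be independent copies of $B$. Suppose that $B$ has a polar point with positive probability. Then for some rational interval $J$, with positive probability $B+B'$ and $B+B''$ attain their maxima over $J$ at the same point. On this event the convex hull of the planar path $(B+B',B+B'')|_J$ has a corner. But this path is an invertible linear image of a planar Brownian motion, whose convex hull almost surely has no corners \cite[\S10.4]{MP}. By (L3), the event is also null with $h_s$ in place of $B$.
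\end{proof}

\subsection{Height functions of asep}

Each bond $\{x,x+1\}$ carries Poisson clocks of rates $1$ and $q$, defined for all real times. The first moves the larger colour to $x+1$ and the second moves it to $x$. On height functions they act by
$$f(x)\mapsto\max\{f(x-1),f(x+1)\}-1\qquad\text{and}\qquad f(x)\mapsto\min\{f(x-1),f(x+1)\}+1 .$$
All systems use the same clocks. The evolution is {\bf monotone}: it preserves $f\le g$. It also commutes with adding constants. The configurations $\{c>a\}$ and $\{c\ge a\}$ of a colouring evolve by these rules, and Bernoulli product measures are invariant.

Write $f\preceq g$ if $g-f$ is non-decreasing, that is, if every site occupied for $f$ is occupied for $g$. This relation is preserved too. A site occupied only for $g$ is a {\bf discrepancy}. For an interval $J$, the {\bf truncation} $f^J\le f$ equals $f$ on $J$ and decreases at slope one away from $J$. For any $f$, $g$ and $z$,
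\begin{equation}\label{eq:truncorder}
f^{(-\infty,z]}\preceq g^{[z,\infty)}.
\end{equation}

We rely on two theorems about asep, stated here in our normalization. The first is a weak form of the main theorem of \cite{ACH2}. The second is the one-point moderate deviation bound of \cite[\S3 and Appendix B]{ACG}.

\begin{thm}[Aggarwal, Corwin and Hegde]\label{thm:ACH}
Start finitely many deterministic height functions $f_i^n$ at re-scaled times $s_i\ge0$, and suppose that they converge there to initial conditions $\varphi_i$. Then $\ff^n_i(x,t)\to\La(\varphi_i,s_i;x,t)$ for $t>s_i$, jointly in the sense of finite dimensional laws.
\end{thm}

\begin{thm}[Aggarwal, Corwin and Ghosal]\label{thm:ACG}
Let $f(x)=-|x|$ and $\kappa>0$. There is $c>0$ such that for $\tau>1$, $|y|\le(1-\kappa)\tau$ and $\lambda\ge0$,
$$\pr\Big(\Big|f_{\tau/(1-q)}(y)+\frac{\tau^2+y^2}{2\tau}\Big|\ge\lambda\tau^{1/3}\Big)\le c^{-1}e^{-c\lambda}.$$
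\end{thm}

\section{A competition function for asep}

\subsection{The maximum of two height functions}

Tasep commutes with taking maxima. Asep does so exactly wherever the two functions are not nearly tied. The proof compares with a blocking measure, an idea of Bal\'azs and Sepp\"al\"ainen \cite{BS}. Related bounds on discrepancies are used in \cite{QS,ACH2}.

\begin{lem}\label{lem:max}
Let $f\preceq g$ with $g-f$ even, and let $m=f\vee g$. For every integer $k\ge1$ and $T_0>0$, outside an event of probability at most $C_qT_0q^k$, we have on all of $\Z$ and for all $T\le T_0$
$$f_T\vee g_T\le m_T,\qquad m_T\le f_T\vee(g_T+2k),\qquad m_T\le(f_T+2k)\vee g_T .$$
\end{lem}

\begin{proof}
The first inequality is monotonicity. So are the others if $g-f$ does not change sign, so suppose that it does. Give the label $j$ to the discrepancy at which $(g-f)/2$ steps from $j-1$ to $j$. The labels form an interval $\mathcal J$. Since $f\preceq m\preceq g$, the configuration of $m$ is described by $\omega\in\{0,1\}^{\mathcal J}$, where $\omega(j)=1$ if $m$ occupies discrepancy $j$. Initially $\omega$ equals $\omega_0(j)=\mathbf 1\{j\ge1\}$.

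Drive a bond by a second, independent family of clocks whenever both of its sites are discrepancies. This does not change the law of $(f,m,g)$, and $(f,g)$ does not see the second family. Given the whole evolution of $(f,g)$, the process $\omega$ is therefore an exclusion process on $\mathcal J$ with rates $1$ and $q$. Its bond $\{j,j+1\}$ is open only while discrepancies $j$ and $j+1$ are neighbours. If $q=0$ it never moves.

For $q>0$, the product measure $\nu$ with $\nu(\omega(j)=1)=1/(1+q^j)$ is reversible for each bond, hence invariant. Under $\nu$, leftward jumps across $\{j,j+1\}$ occur at mean rate at most $q\min\{q^j,q^{-j-1}\}$. So a leftward jump across $\{-k,-k+1\}$ or $\{k,k+1\}$ occurs by time $T_0$ with probability at most $2T_0q^k$. Since $\nu(\omega_0)\ge\prod_{j\ge0}(1+q^j)^{-2}>0$, the probability starting from $\omega_0$ is at most $C_qT_0q^k$. From $\omega_0$, the first jump across either bond must be leftward.

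The function $m_T-f_T$ is constant on the level set $\{g_T-f_T=2j\}$, and its value there changes only at jumps of $\omega$ across $\{j,j+1\}$. If there is no jump across $\{-k,-k+1\}$, then $m_T=f_T$ where $g_T-f_T\le-2k$. As $m_T-g_T$ is non-increasing, it is at most $2k$ elsewhere. If $-k\notin\mathcal J$, use the lowest level set instead. This is the second inequality, and the third is symmetric.
\end{proof}

\begin{cor}\label{cor:three}
Let $J=[y,y']$, $f^L=f^{(-\infty,y]}$ and $f^R=f^{[y',\infty)}$. Outside an event of probability at most $2C_qT_0q^k$, for all $T\le T_0$,
$$f^J_T\le f_T\le f_T^J\vee(f^L_T+2k)\vee(f_T^R+2k).$$
If $J$ is a half-line, the missing term is omitted.
\end{cor}

\begin{proof}
Apply the lemma to $f^L\preceq f^J$ and to $f^L\vee f^J\preceq f^R$.
\end{proof}

\subsection{Locating a tagged particle}

Consider a tagged particle of colour $a$ at site $z$, and let $e$ be a height function of its environment. Let $f$ and $g$ be the height functions of $\{c>a\}$ and $\{c\ge a\}$ with $f(z)=g(z)=e(z)$. Then $e=f\vee g$. The function $g_T-f_T$ steps up by $2$ at each particle of colour $a$, and these particles keep their order. Hence the tagged particle is at
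\begin{equation}\label{eq:X}
X(T)=\min\{x:g_T(x)\ge f_T(x)\},
\end{equation}
and $f_T\vee g_T$ is a height function of its environment at time $T$. Put $e^-=e^{(-\infty,z]}$ and $e^+=e^{[z,\infty)}$.

\begin{prop}[Competition function]\label{prop:comp}
Outside an event of probability at most $2C_qT_0q^k$, for all $T\le T_0$ and all $x$,
$$e^+_T(x)-e^-_T(x)\ge2k\ \Rightarrow\ X(T)\le x,\qquad e^+_T(x)-e^-_T(x)\le-2k-2\ \Rightarrow\ X(T)>x.$$
\end{prop}

\begin{proof}
At time $0$ we have
$$e^-\le f\le e^-\vee e^+,\qquad e^++2\le g+2\le e^-\vee(e^++2).$$
For the last inequality, note that $g=e^+$ on $[z-1,\infty)$, while $g+2\le f=e^-$ on $(-\infty,z-1]$. Apply Lemma \ref{lem:max} to $e^-\preceq e^+$ and to $e^-\preceq e^++2$. In the first case of the proposition we get $f_T(x)\le e_T^+(x)\le g_T(x)$. In the second we get $g_T(x)+2\le e^-_T(x)\le f_T(x)$. Now use \eqref{eq:X}.
\end{proof}

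From now on $k=k_n=\lceil\log^2n\rceil$ and $T_0=n^2$. Then $k_n=o(a_n)$ and the error probabilities above are summable in $n$. We apply these results to countably many sequences of data, each started at a fixed re-scaled time and independent of the later clocks. By the Borel--Cantelli lemma, in any coupling each application is almost surely valid for all large $n$.

\section{Tagged particles in the scaling limit}

\subsection{A good coupling}

We first upgrade Theorem \ref{thm:ACH} to a sample-wise statement that is uniform in time and covers all initial data together.

Start a wedge with its tip at the lattice point of $u$ and with re-scaled height $0$ there. Let $\La^n(u;w)$ be its re-scaled height at a later point $w$. By monotonicity, every evolution that has started by the time of $u$ satisfies
\begin{equation}\label{eq:tri}
\ff^n(w)\ge\ff^n(u)+\La^n(u;w).
\end{equation}
In particular $\La^n$ obeys the reverse triangle inequality. For $u=(x,t)$ define the grid points $u_j^\pm=\big(4^{-j}\lfloor4^jx\rfloor,\,8^{-j}(\lfloor8^jt\rfloor\pm2)\big)$. As $j$ grows, the times of $u_j^-$ increase to $t$ and those of $u^+_j$ decrease to $t$. For $K\ge1$ put
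$$\Delta^n_{K,j}=\sup_{u\in[-K,K]^2}\max\{0,\,-\La^n(u_j^-;u),\,-\La^n(u;u_j^+)\}.$$

\begin{lem}\label{lem:chain}
$\limsup_n\pr(\Delta^n_{K,j}>2^{-j/2})\le C_K2^{-j}$.
\end{lem}

\begin{proof}
Choose $\ell$ so that $n8^{-\ell}$ is of order $n^{1/4}$. For $j\le i<\ell$, consider the pairs $(u_i^-,u_{i+1}^-)$ and $(u_{i+1}^+,u_i^+)$ with $u\in[-K,K]^2$. There are $O(32^i)$ of them. Each has lattice duration $\tau/(1-q)$ with $\tau$ of order $n8^{-i}$, and lattice displacement $y=v\tau+O(\tau^{2/3})$. Since
$$-\frac{\tau^2+y^2}{2\tau}+vy+2\chi\tau=-\frac{(y-v\tau)^2}{2\tau}=O(\tau^{1/3}),$$
Theorem \ref{thm:ACG} shows that $\La^n<-i^22^{-i}$ on such a pair with probability at most $Ce^{-ci^2}$. The union over all pairs and all $i\ge j$ has probability at most $C_K2^{-j}$.

The lattice points of $u^\pm_\ell$ and $u$ are $O(n^{1/4})$ apart in space and time. With probability tending to one, no relevant bond rings more than $O(n^{1/4})$ times in any such time interval. Then $\La^n$ is $O(n^{1/4}/a_n)=o(1)$ on these last links, uniformly in $u$. Sum along the chain, and note that $\sum_{i\ge j}i^22^{-i}<2^{-j/2}$ for large $j$.
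\end{proof}

\begin{prop}[Good coupling]\label{prop:good}
Every subsequence has a further subsequence along which the clocks can be coupled with $\La$ so that the following holds almost surely. Let $s\ge0$ be rational, let $f^n$ be any height functions started at re-scaled time $s$, and let $u_n\to u\in\R\times(s,\infty)$.
\begin{enumerate}[(a)]
\item If $y_n\to y$ and $\liminf\ff^n(y_n,s)\ge b$, then $\liminf\ff^n(u_n)\ge b+\La(y,s;u)$.
\item Let $\varphi$ be an initial condition or identically $-\infty$. If $\ff^n(y,s)\le C(1+|y|)$ for all $y$ and $n$, and $\limsup\ff^n(y_n,s)\le\varphi(y)$ whenever $y_n\to y$, then $\limsup\ff^n(u_n)\le\La(\varphi,s;u)$.
\end{enumerate}
Any countable family of further tight random variables can be made to converge almost surely in the same coupling.
\end{prop}

\begin{proof}
A test function is a continuous piecewise linear function with finitely many pieces and rational coefficients. For each test function $\psi$ and rational $s$, start at time $s$ a deterministic height function whose re-scaling $\boldsymbol\psi^n(\cdot,s)$ converges to $\psi$ uniformly on $\R$. This is possible because $\psi$ is Lipschitz.

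List the values of $\La^n$ and of all the $\boldsymbol\psi^n$ at rational points, the $\Delta^n_{K,j}\in[0,\infty]$ for integer $K$ and $j$, and the further variables. Pass to a subsequence along which the list converges in law. Apply Skorokhod's representation, and sample the remaining randomness from its conditional law. Theorem \ref{thm:ACH} identifies the limits of $\La^n$ and $\boldsymbol\psi^n$ in terms of one landscape $\La$. By Lemma \ref{lem:chain} and the Borel--Cantelli lemma, $\lim_j\lim_n\Delta^n_{K,j}=0$ almost surely.

For (a), put $w_n=(y_n,s)$. By \eqref{eq:tri}, for large $K$ and $j$,
$$\ff^n(u_n)\ge\ff^n(w_n)+\La^n\big((w_n)_j^+;(u_n)_j^-\big)-2\Delta^n_{K,j}.$$
For fixed $j$ these grid points take finitely many values. Let $n\to\infty$ and then $j\to\infty$.

For (b), take $b>\La(\varphi,s;u)$. The function $b-\La(\cdot,s;u)$ is continuous, exceeds $\varphi$, and grows quadratically. So there is a test function with $\varphi<\psi<b-\La(\cdot,s;u)$ and with $\psi(y)\ge C(1+|y|)+1$ outside a compact set. Then $\ff^n(\cdot,s)\le\boldsymbol\psi^n(\cdot,s)$ for large $n$, and
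$$\ff^n(u_n)\le\boldsymbol\psi^n(u_n)\le\boldsymbol\psi^n\big((u_n)^+_j\big)+\Delta^n_{K,j}.$$
Letting $n\to\infty$ and then $j\to\infty$ gives $\limsup\ff^n(u_n)\le\La(\psi,s;u)\le b$.
\end{proof}

In particular, if $f^n$ converges to $h$, then $\ff^n\to\La(h,0;\cdot)$ locally uniformly on $\Hp$. To restart at a positive time we need a growth bound.

\begin{lem}\label{lem:growth}
Let $\lambda\in\R$ and $s>0$, and suppose that $\ff^n(x,0)\le C+\lambda|x|$. Then $\ff^n(x,s)\le M_n+(\lambda+2)|x|$ for all $x$, where $M_n$ is tight.
\end{lem}

\begin{proof}
Let $F^n\preceq G^n$ be height functions of Bernoulli configurations of densities $\rho\mp|\lambda+1|a_n/(2b_n)$, vanishing at $0$ and independent of the clocks. Their re-scalings are random walks with drifts $\mp|\lambda+1|$. Each stays within $M+|x|$ of its drift line, where $M$ denotes a tight variable that may change from line to line. By invariance the same holds at time $s$, after subtracting the value at $(0,s)$. That value is bounded above by a tight variable, by Theorem \ref{thm:ACH} and monotonicity.

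If $\lambda+1\ge0$, then $\ff^n\le M+\mathbf F^n\vee\mathbf G^n$ at time $0$. By Lemma \ref{lem:max}, with probability tending to one this persists at time $s$ up to $o(1)$. If $\lambda+1<0$, then $\ff^n\le M+\mathbf F^n\wedge\mathbf G^n$ at time $0$, and this persists by monotonicity. Both cases give the claim.
\end{proof}

\subsection{Following an interface}

Consider a tagged particle with limit data $(h,p)$. For each rational $s\ge0$, include in the good coupling the position $\bX^n(s)\in[-\infty,\infty]$ and the growth constant from Lemma \ref{lem:growth}. Write $X(s)=\lim\bX^n(s)$. Let $I^\pm_{s,z}(t)$, for $t>s$, be the interfaces from $z\in[-\infty,\infty]$ for the initial condition $h_s$ placed at time $s$. When $z=\pm\infty$, both equal $z$.

\begin{prop}\label{prop:trap}
Almost surely, for every rational $s\ge0$ and $t_n\to t>s$, all limit points of $\bX^n(t_n)$ lie in $[I^-_{s,X(s)}(t),I^+_{s,X(s)}(t)]$.
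\end{prop}

\begin{proof}
Let $\tilde e^n$ be the environment at re-scaled time $s$, namely the maximum of the evolved $f^n$ and $g^n$ from \eqref{eq:X}. We claim that it converges to $h_s$. For $s=0$ this is the hypothesis. For $s>0$ the convergence is locally uniform. Indeed, $\tilde e^n$ is at most the evolution of $e^n$, to which Proposition \ref{prop:good}(b) and Lemma \ref{lem:growth} apply. For the lower bound, apply (a) to whichever of $f^n,g^n$ equals $e^n$ at $y_n$.

Put $z=X(s)$, and let $\tilde e^{n,\pm}$ be the truncations of $\tilde e^n$ at the particle, started at time $s$. Let $x<I^-_{s,z}(t)$. Then every maximizer of $h_s+\La(\cdot,s;x,t)$ is less than $z$, so (a) gives
$$\liminf\tilde\ee^{n,-}(x,t_n)\ge\La(h_s,s;x,t).$$
To the left of the particle, $\tilde\ee^{n,+}(\cdot,s)$ falls off with slope of order $n^{1/3}$. So (b) applies to it with $\varphi$ equal to $h_s$ on $[z,\infty)$ and $-\infty$ elsewhere. This gives
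$$\limsup\tilde\ee^{n,+}(x,t_n)\le\La(\varphi,s;x,t)<\La(h_s,s;x,t).$$
Since $k_n=o(a_n)$, Proposition \ref{prop:comp} applied from time $s$ shows that $\bX^n(t_n)\ge x$ for large $n$. The upper bound is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a good coupling for all $m$ particles, and consider one of them. Let $s>0$ be rational. The pair $(h_s,X(s))$ is independent of the landscape after time $s$, because the corresponding independence holds for each $n$. Lemmas \ref{lem:polar} and \ref{lem:nopolar}, applied conditionally on this pair, give $I^-_{s,X(s)}=I^+_{s,X(s)}$ almost surely. By Proposition \ref{prop:trap}, $\bX^n(t_n)$ converges whenever $t_n\to t>0$, and the limit is
\begin{equation}\label{eq:restart}
X(t)=I^-_{s,X(s)}(t)=I^+_{s,X(s)}(t)\qquad\text{for every rational }s\in(0,t).
\end{equation}
Hence $X$ is continuous and the convergence is locally uniform. Taking $s=0$ in the proposition gives $I^-_p\le X\le I^+_p$.

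Suppose that $X$ is neither $I_p^-$ nor $I_p^+$. Then the bubble contains points $(x,t)$ and $(x',t')$ with $x<X(t)$ and $x'>X(t')$. Let $\gamma$ and $\gamma'$ be geodesics from $(p,0)$ to these points. As $p$ is a root, $\gamma(s)$ maximizes $h_s+\La(\cdot,s;x,t)$, and likewise for $\gamma'$. By \eqref{eq:restart},
$$\gamma(s)<X(s)<\gamma'(s)\qquad\text{for all small rational }s>0.$$
This contradicts (L5). So $X=I^\sigma_p$ for some sign $\sigma$.

If $p_i$ is not polar, the two interfaces agree by Lemma \ref{lem:polar} and we set $\sigma_i=+$. If $p_i$ is polar, the same lemma shows that they differ almost surely, and that
\begin{equation}\label{eq:sigma}
\sigma_i=\lim_{t\to0}\operatorname{sign}(X_i(t)-p_i)\quad\text{in probability}.
\end{equation}
The vector $(X_i(t))_{i\le m}$ is independent of the landscape after time $t$, for rational $t$. Therefore $\sigma$ is independent of the landscape after any positive time, and by continuity after time $0$.
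\end{proof}

The proof applies without change to particles in different colourings driven by the same clocks.

\section{Left or right at a polar point}

\subsection{The queue is harmonic}

Regard the state of the queue as a finite multiset of colours. Let $\sA_a$ be the Markov kernel that adds $a$, and $\sS_a$ the kernel that adds $a$ and then performs a service. Reading a site of colour $a$ applies $\sK_a=\rho\sA_a+(1-\rho)\sS_a$. Products act from left to right. The kernel $\sS_a$ removes a colour that is at most $a$, and what it does to the colours below any level does not depend on the higher colours in the queue.

Call a colouring {\bf finite} if it equals its largest colour far to the left and its smallest colour far to the right. Read an interval outside of which these two descriptions hold. Let $\Pi(c)$ be the law of the multiset of non-extreme colours left in the queue. By the remarks above, it does not depend on the interval.

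The next proof uses the cancellation mechanism of the matrix product ansatz \cite{DEHP,PEM}. For a duality of the same kind with two colours, see \cite{BD}.

\begin{lem}\label{lem:harm}
For every finite colouring $c$ and $T\ge0$, $\mathbf E\,\Pi(c_T)=\Pi(c)$.
\end{lem}

\begin{proof}
Clearly $\sA_a\sA_b=\sA_b\sA_a$, and $\sA_a\sS_b=\sS_b\sA_a$ for $a\ge b$. For $a>b$ we also have
$$\sA_b\sS_a=q\,\sS_a\sA_b+(1-q)\,\sS_b\sA_a,\qquad\sS_a\sS_b=\sS_b\sS_a.$$
The first identity follows by conditioning on whether the added $b$ is marked.

For the second, let $\alpha\le\beta$, and let $N(\alpha)$ count the colours below $\alpha$ in the initial queue. Consider the probability that both removed colours are at least $\alpha$ and one of them is at least $\beta$. It is zero in either order unless $\alpha\le b$ and $\beta\le a$. If $\beta\le b$, the event concerns only removals of colours below $\beta$, for which the two newcomers are interchangeable. If $\alpha\le b<\beta\le a$, then $\sS_a$ must remove a colour at least $\beta$ and $\sS_b$ a colour at least $\alpha$. In either order the first step leaves unchanged the count that matters for the second, so the probability is $q^{N(\alpha)+N(\beta)}$. Thus the unordered pair of removed colours has the same law in both orders.

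Let $r(a,b)$ be the rate at which neighbouring colours $a,b$ swap. We claim that
\begin{equation}\label{eq:hat}
r(a,b)\,(\sK_b\sK_a-\sK_a\sK_b)=\rho(1-q)\,(\sA_a\sK_b-\sK_a\sA_b).
\end{equation}
For $a=b$ both sides vanish. For $a>b$ put $E=\chi(1-q)(\sS_b\sA_a-\sS_a\sA_b)$. By the relations above, both sides equal $E$ for the pair $(a,b)$, and both equal $-qE$ for the pair $(b,a)$.

Apply the generator of the dynamics to $\sK_{c(-N)}\cdots\sK_{c(N)}$, with $N$ large. By \eqref{eq:hat} the sum over bonds telescopes to
$$\rho(1-q)\big(\sA_{c(-N)}\sK_{c(-N+1)}\cdots\sK_{c(N)}-\sK_{c(-N)}\cdots\sK_{c(N-1)}\sA_{c(N)}\big).$$
Here $c(-N)$ is the largest colour and $c(N)$ the smallest. So both products, started from the empty queue, give the law $\Pi(c)$ to the non-extreme colours. Thus $\Pi$ is a bounded harmonic function. The chain $c_T$ has countably many states and does not explode, and the lemma follows.
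\end{proof}

\subsection{Who departs?}

Run the queue on an interval of $N$ sites that contains a tagged particle at $z$, and take $e,f,g$ as in \eqref{eq:X}. Let $W$ be the walk that steps up by one at sites with a service and down by one at the others. Let $V^-$ and $V^+$ be the maxima of $e+W$ over the parts of the interval with $y\le z$ and $y\ge z$. Here the interval includes the point just before its first site.

\begin{lem}\label{lem:depart}
Outside an event of probability at most $Nq^k+C_q/k$, the tagged particle departs if $V^+>V^-+4k$ and stays if $V^+<V^--4k$.
\end{lem}

\begin{proof}
Let $a$ be its colour. After site $y$ has been read, let $Q^f(y)$ and $Q^g(y)$ count the particles in the queue with colours $\le a$ and $<a$, respectively. Put
$$M^f=f+W+2Q^f,\qquad M^g=g+W+2Q^g.$$
Checking the possible steps, $M^f$ increases by $2$ when a colour $>a$ departs and is constant otherwise. The same holds for $M^g$ and colours $\ge a$. Equal colours depart in order of arrival. So for $y\ge z$, the tagged particle is in the queue exactly when $M^g(y)<M^f(y)$.

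Outside an event of probability $Nq^k$, every departing particle leaves behind fewer than $k$ particles of lower colour. Then $M^f$ increases only to values at most $f+W+2k$, and $M^g$ only to values at most $g+W+2k$. In particular $V^-\le M^f(z)\le V^-+2k$.

If the tagged particle departs at $y$, then $M^g$ increases there, so $V^++2k\ge M^g(y)\ge M^f(y)\ge V^-$.

If it stays, then $V^+$ is at most the final value of $M^g$, which is less than the final value of $M^f$. Hence $V^+\le V^-+2k+2Z$, where $Z$ counts the departures of colour $>a$ while the tagged particle waits. Let $\ell\ge1$ be its current rank among the particles of colour $a$ in the queue. Given that a colour $\ge a$ departs, that colour exceeds $a$ with probability at most $q^\ell$, and otherwise $\ell$ drops by one. So $\mathbf EZ\le\sum_{\ell\ge1}q^\ell/(1-q^\ell)$, and $Z\le k$ outside an event of probability $C_q/k$.
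\end{proof}

\subsection{The law of the signs}

\begin{proof}[Proof of Theorem \ref{thm:signs}]
By \eqref{eq:sigma}, the limit law of the trajectories determines the law of $(\sigma_i)_{i\in P}$. So we may pass to further subsequences. The last two assertions follow from the bound, Lemma \ref{lem:polar} and Theorem \ref{thm:main}.

Let $J_1<\dots<J_l$ be the intervals on which the queues are run. Define a finite colouring $\hat c^n$ as follows. On $J_j$, move the colours of $c^n$ into $(-j,-j+1)$, preserving their order. Use colour $0$ to the left of $J_1$, and colour $-j$ between $J_j$ and $J_{j+1}$, or to the right of $J_l$ when $j=l$. For a tagged particle in $J_j$, the functions $\hat e,\hat f,\hat g$ are the truncations of $e,f,g$ to $J_j$.

Fix $i\in P$ and drop it from the notation. By compactness of the hypograph topology we may assume that $\hat e^n$ converges to some $\hat h\le h$. This function equals $h$ on $(p-r,p+r)$ and $-\infty$ outside $[p-r,p+r]$, so $p$ is polar for it. Run $c^n$ and $\hat c^n$ with the same clocks in a good coupling. The particle in $\hat c^n$ has a limit $\hat X=I_p^{\hat\sigma}(\cdot\,;\hat h)$.

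{\bf Step 1: $\hat\sigma=\sigma$.} Choose $(x,t)$ in the bubble of $p$ for $h$, which is almost surely non-empty. Every point of this bubble has the root $p$ for $\hat h$ too, so $(x,t)$ also lies in the bubble for $\hat h$. Evaluate all evolved height functions at the lattice point of $(x,t)$. By Proposition \ref{prop:good}, the larger of $\hat f$ and $\hat g$ exceeds each of the outer truncations $f^L,f^R,g^L,g^R$ by an amount of order $a_n$. By Corollary \ref{cor:three}, $\hat f>\hat g$ then implies $g<\hat f\le f$, and $\hat g\ge\hat f$ implies $f\le\hat g\le g$. By \eqref{eq:X}, the two particles are on the same side of $x$. Hence $\hat\sigma=\sigma$.

{\bf Step 2: moving the queue to time one.} Run a single queue on all of $\hat c^n$. On reaching $J_j$ it contains only higher colours, and after $J_j$ only lower colours arrive. So the tagged particles get signs with the law of $\sigma^{n,r}$. Equal colours keep their order both in the queue and in asep, so these signs are a fixed function of the multiset left in the queue. By Lemma \ref{lem:harm}, the same law of signs results from running the queue, with fresh randomness, on $\hat c^n_T$ with $T=n/(1-q)$. Call these signs $\tilde\sigma^n$.

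{\bf Step 3: the limit of $\tilde\sigma^n$.} With probability tending to one, the queue need only read $O(n)$ sites, so Lemma \ref{lem:depart} applies with $k=k_n$ and error $o(1)$. The steps of $W$ have mean $v$. After centring and re-scaling, $W$ converges to a Brownian motion $B$ independent of $\La$ and the limiting trajectories, and it is bounded by $M+|x|$ with $M$ tight. The re-scaled environment at time one converges locally uniformly to $\hat h_1$, as in Proposition \ref{prop:trap}. Since $\hat\ee^n(x,0)\le C-4|x|$, Lemma \ref{lem:growth} bounds this environment by $M-2|x|$.

Let $x^*$ be the unique maximizer of $\hat h_1+B$. By Lemma \ref{lem:nopolar}, $x^*\ne\hat X(1)$ almost surely. Lemma \ref{lem:depart} now shows that
$$\tilde\sigma^n\to\operatorname{sign}\big(\hat X(1)-x^*\big)\quad\text{in law, jointly for }i\in P.$$

{\bf Step 4: comparison with $\hat\sigma$.} Maximize $\hat h(y)+\La(y,0;x,1)+B(x)$ first over $x$. By (L4), the maximum over $y$ is attained at $p$ with probability at least $\pi_{h,p}(r)$. In that case $p$ is a root of $(x^*,1)$ for $\hat h$, so $I^-_p(1;\hat h)\le x^*\le I^+_p(1;\hat h)$. As $x^*\ne\hat X(1)$, it follows that $\operatorname{sign}(\hat X(1)-x^*)=\hat\sigma=\sigma$. A union bound over $i\in P$ completes the proof.
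\end{proof}

\section{A portrait of 2nd class particles}

To prove Theorem \ref{thm:portrait} we must show that whole regions contain no discrepancy at all. We do this by squeezing the system between two stationary ones, whose discrepancies are explicit.

\subsection{A stationary pair}

Let $U^n$ and $G^n$ be height functions, vanishing at $0$, of independent Bernoulli configurations of densities $\rho_\mp=\rho\mp a_n/(2b_n)$. Read the sites from right to left and update a queue length $Q$ as follows. At a site occupied only for $U^n$, it increases by one. At a site occupied only for $G^n$, it decreases by one with probability $1-q^Q$, and otherwise the site is called {\bf unused}. At other sites it does not change.

Take $Q$ stationary, let $Q(x)$ be its value after reading the sites $>x$, and put $F^n=U^n+2Q$. Then $F^n\preceq G^n$, and the discrepancies are the unused sites. Martin \cite[\S3]{Mar} proved that the law of this pair of configurations is invariant under translations and under asep, with Bernoulli marginals. His particles drift to the left, so our queue runs in the opposite direction to his.

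Let $U$ and $G$ be independent Brownian motions of diffusivity $\sqrt2$ and drifts $-1$ and $1$, independent of $\La$. Put
$$F(x)=G(x)+\sup_{y\ge x}\{U(y)-G(y)\}\ \ge\ U(x).$$
The pair $(F,G)$ is a marginal of the stationary horizon, and part (ii) below is known \cite{BSS}.

\begin{lem}\label{lem:pair}
\begin{enumerate}[(i)]
\item At time $0$, $(\mathbf F^n,\mathbf G^n)\to(F,G)$ in law, locally uniformly and with tight linear growth constants. For $x<x'$, let $D^n$ and $D$ be the increments of $\mathbf G^n-\mathbf F^n$ and $G-F$ over $[x,x']$. Then $(D^n,\mathbf 1\{D^n>0\})\to(D,\mathbf 1\{D>0\})$ in law.
\item For $t>0$, the pair $(\La(F,0;\cdot,t),\La(G,0;\cdot,t))$ has the same increments in law as $(F,G)$.
\item Let $J_1<J_2$ be disjoint open intervals and let $K\subset\Hp$ be compact. Given $\La$, with positive probability all roots of points of $K$ lie in $J_1$ for $F$ and in $J_2$ for $G$.
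\end{enumerate}
\end{lem}

\begin{proof}
(i) The stationary weight of $Q=j$ is proportional to $\theta^j/\prod_{i=1}^j(1-q^i)$, where $\theta=\rho_-(1-\rho_+)/(\rho_+(1-\rho_-))\to1$. So the law of $Q$ is within $o(1)$ in total variation of its law when $q=0$. Couple the two queues to agree at the right end of a window of $O(b_n)$ sites. With probability tending to one, $Q<k_n$ at every unused site of the window. Then the two queues differ by at most $k_n$ throughout. For $q=0$ the queue is a reflected random walk, and Donsker's theorem gives the convergence. The growth bound holds because the marginals are Bernoulli.

The process $F-U$ is a reflected Brownian motion. Almost surely, if $D=0$ then $F-U$ is bounded away from zero on $[x,x']$. In that case $Q>k_n$ on the interval for large $n$, and so $D^n=0$.

(ii) This follows from (i), invariance and Proposition \ref{prop:good}.

(iii) We may assume that the closures of $J_1,J_2$ are disjoint. Let $\phi_i$ be a piecewise linear bump of height one supported in $J_i$. Let $\psi$ be piecewise linear and non-increasing, with $\psi=1$ up to the right end of $J_1$ and $\psi=0$ from the left end of $J_2$. Add $H(\phi_1+2\phi_2)$ to $G$ and $H(\phi_1+2\phi_2+2\psi)$ to $U$. By the Cameron--Martin theorem, this changes the law of the increments to an equivalent one. Uniformly in $H>0$, the new functions satisfy
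$$G=H(\phi_1+2\phi_2)+O(1+|x|),\qquad F=H(\phi_1+2\phi_2+2\psi)+O(1+|x|).$$
The first profile has maximum $2$ and is at most $1$ outside $J_2$. The second has maximum $3$ and is at most $2$ outside $J_1$. By (L1), the required event has probability tending to one as $H\to\infty$.
\end{proof}

Take an infinite sequence of independent copies of the pair. Almost surely, for all rational $J_1<J_2$ and all compact $K$, some copy has the property in (iii). By time reversal, the same holds for the landscape run backwards from a rational time $t$ to time $0$.

\subsection{Segments with a common root}

Fix $h$. Call a segment $[x,x']\times\{t\}\subset\Hp$, with $x<x'$ and $t$ rational, {\bf calm} if all points in a neighbourhood of it have the same unique root.

\begin{lem}\label{lem:calm}
Almost surely, for every calm segment with root $p$, the function $\delta(y)=\La(y,0;x',t)-\La(y,0;x,t)$ is constant near $p$.
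\end{lem}

\begin{proof}
We first show that, almost surely, $G-F$ is constant near every point $p$ with $h(p)$ finite that is a local maximizer of both $h+F$ and $h+G$. If $G-F$ is not constant near $p$, then $F(p)=U(p)$. Since $U\le F$, the point $p$ is then a local maximizer of $h+U$ as well. On a rational interval, the maximizers of $h+U$ and $h+G$ are unique and independent. They can agree only at atoms of their laws, which form a deterministic countable set. But $F>U$ almost surely at each deterministic point.

Put $F_*(y)=\sup_w\{\La(y,0;w,t)+F(w)\}$, and define $G_*$ likewise. By Lemma \ref{lem:pair}(ii) and time reversal, the previous paragraph applies to $(F_*,G_*)$. Choose $\eta>0$ so that $p$ is the root of every point of $[x-\eta,x'+\eta]\times\{t\}$. Choose a copy of the pair such that, for all $y\in[p-1,p+1]$, the maximizers $w$ lie in $(x-\eta,x)$ for $F$ and in $(x',x'+\eta)$ for $G$. For such $y$ and its maximizer $w$,
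$$h(y)+F_*(y)=h(y)+\La(y,0;w,t)+F(w)\le h(p)+\La(p,0;w,t)+F(w)\le h(p)+F_*(p).$$
The same holds for $G_*$. So $G_*-F_*$ is constant near $p$.

Let $y<y'$ lie in $[p-1,p+1]$. Using the maximizer for $y'$ in $F_*$, the maximizer for $y$ in $G_*$, and the monotonicity in (L1),
\begin{align*}
F_*(y')-F_*(y)&\le\La(y',0;x,t)-\La(y,0;x,t)\\
&\le\La(y',0;x',t)-\La(y,0;x',t)\le G_*(y')-G_*(y).
\end{align*}
Near $p$ the two ends are equal, and so $\delta(y')=\delta(y)$.
\end{proof}

\subsection{Exact coalescence}

In the next lemma, truncation to an interval $J\subset\R$ means truncation to the corresponding lattice interval.

\begin{lem}[Locality]\label{lem:local}
Let $f^n$ be started at a rational time $s$, independently of the later clocks, and suppose that it converges to $\varphi$ in a good coupling. Almost surely the following holds. Let $J$ be an interval with rational or infinite ends, let $u_n\to u\in\R\times(s,\infty)$, and suppose that all maximizers of $\varphi+\La(\cdot,s;u)$ lie in the interior of $J$. Then for large $n$ the evolutions of $f^n$ and $(f^n)^J$ agree at the lattice point of $u_n$.
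\end{lem}

\begin{proof}
By Proposition \ref{prop:good}, the evolution of $(f^n)^J$ exceeds those of the outer truncations at this point by an amount of order $a_n$. Apply Corollary \ref{cor:three}.
\end{proof}

Assume now the setting of Theorem \ref{thm:portrait}. Let $f^n\preceq g^n$ be the height functions of $\{c^n=1\}$ and $\{c^n>0\}$, with $g^n(0)=f^n(0)$. Their discrepancies are the intermediate particles. By the bound on the number of these, both functions converge to $h$. So does the environment of any sequence of intermediate particles, when normalized in the same way.

Include in the good coupling the growth constants of $f^n$ and $g^n$ at rational times. Include also the independent copies of $(F^n,G^n)$, their growth constants, and their indicators $\mathbf 1\{D^n>0\}$ for all rational segments. By invariance, the last assertion of Lemma \ref{lem:pair}(i) holds at each fixed time. So almost surely, if $D^n\to0$ for a copy and a rational segment, then $D^n=0$ for all large $n$.

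\begin{prop}\label{prop:exact}
Almost surely, for every calm segment $[x,x']\times\{t\}$ and all large $n$, the functions $f^n$ and $g^n$ have the same increments on the corresponding lattice interval at re-scaled time $t$.
\end{prop}

\begin{proof}
Let $p$ be the root. By Lemma \ref{lem:calm}, $\delta$ is constant on some interval $(p-\eta,p+\eta)$. Choose rationals $p-\eta<p_1<p<p_2<p+\eta$. Choose a copy of the pair for which all roots of points of the segment lie in $(p-\eta,p_1)$ for $F$ and in $(p_2,p+\eta)$ for $G$. Then
$$\La(F,0;x',t)-\La(F,0;x,t)=\delta(p)=\La(G,0;x',t)-\La(G,0;x,t).$$
So $D^n\to0$, and for large $n$ the pair $F^n,G^n$ has no discrepancy on the segment.

By Lemma \ref{lem:local} and compactness of the segment, for large $n$ the evolution of $F^n$ agrees on it with that of its truncation to $(-\infty,p_1]$. Likewise the evolution of $f^n$ agrees with that of its truncation to $[p_1,\infty)$. These truncations are ordered by \eqref{eq:truncorder}, so $F^n\preceq f^n$ on the segment. Truncating at $p_2$ gives $g^n\preceq G^n$ there. Hence any discrepancy of $f^n,g^n$ on the segment would be a discrepancy of $F^n,G^n$.
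\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:portrait}]
It suffices to prove two statements almost surely in the good coupling. Every point of $\mathcal I(h)$ is a limit of points on the trajectories. Every limit point in $\Hp$ of points on the trajectories lies in $\mathcal I(h)$.

For each rational $p$, fix a sequence of intermediate particles whose re-scaled starting points tend to $p$. Let $(x,t)\in\mathcal I(h)$, and choose a rational $p$ strictly between two of its roots. By (L2), $I^-_p(t)=I^+_p(t)=x$. By Proposition \ref{prop:trap} with $s=0$, the particles chosen for $p$ satisfy $\bX^n(t)\to x$.

Now let $u=(x,t)\notin\mathcal I(h)$ and $u_n\to u$. By (L2) the root is unique and constant near $u$. The leftmost and rightmost geodesics from $h$ to $u$ are continuous. So there is a calm segment $J\times\{s\}$, with $s<t$, such that all maximizers of $h_s+\La(\cdot,s;u)$ lie in the interior of $J$. By Proposition \ref{prop:exact}, for large $n$ the truncations of $f^n$ and $g^n$ to $J$ at time $s$ differ by a constant, and hence so do their evolutions. By Lemma \ref{lem:local}, these evolutions agree with those of $f^n$ and $g^n$ at the lattice point of $u_n$ and at its neighbouring sites. So for large $n$ there is no intermediate particle at $u_n$.
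\end{proof}

\subsection{Questions}

\paragraph*{Longer jumps}
Our proofs use nearest neighbour jumps throughout, since both monotonicity and Lemma \ref{lem:max} depend on them. Does Theorem \ref{thm:main} hold for finite range exclusion processes? If so, what replaces the queue?

\paragraph*{Denser clouds}
When a window of $n^{2/3}$ sites holds order $n^{1/3}$ intermediate particles, Theorem \ref{thm:main} still describes any finite number of them, but Theorem \ref{thm:portrait} does not apply. Find the limit of the union of all the trajectories.

\end{document}
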